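\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\by}{\mathbf y}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}

\title{Limit theorems of all orders for continuous $N$-particle ensembles at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuenca--Xu and Yao characterized the Law of Large Numbers for $N$-particle ensembles by the Taylor coefficients of Bessel generating functions, and Xu did the same for the Central Limit Theorem. We extend these equivalences to cumulants of all orders, to all temperature regimes, and to an optimal range of scales. Under a tail bound, we also characterize the Law of Large Numbers, at every exponential speed up to $N(1+\theta N)$, by values of the generating function at rescaled roots of unity. Both results come from one estimate: the multivariate Bessel function $B_a(x;\theta)$ has no complex zeros with $\|a\|_\infty\|x\|_\infty<c_0(1+\theta N)$, where $c_0$ is an absolute constant. As applications, we treat $\theta$-sums and $\theta$-corners, and we prove the topological expansion of the Harish-Chandra--Itzykson--Zuber integral at small complex parameters for every $\theta>0$.
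\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Free probability entered random matrix theory with Voiculescu's theorem that free convolution describes the spectrum of a sum of large independent invariant matrices \cite{Voi}. The higher cumulants of traces obey similar rules, known as higher order freeness \cite{CMSS}. As operations on spectra, adding matrices and cutting corners make sense at every inverse temperature $\beta=2\theta>0$ \cite{GM}. The Fourier transform is then replaced by the \emph{Bessel generating function}, which turns sums into products and corners into restrictions. One therefore wants to know exactly how limit theorems for the particles are reflected in this function.

For discrete particles, such questions were studied by Bufetov--Gorin \cite{BuG} and Huang \cite{Hua}. In the continuous setting, Benaych-Georges, Cuenca and Gorin \cite{BCG} characterized the Law of Large Numbers (LLN) at high temperature and asked for a criterion at fixed $\theta$. It was found by Cuenca and Xu \cite{CX} and, independently, by Yao \cite{Y}. Yao also allows $\theta$ to vary with $N$, and treats complex $\theta$ and other root systems, which we do not consider. Recently Xu \cite{X} characterized the Central Limit Theorem (CLT) for fixed $\theta$ and for $\theta N\to\gamma>0$.

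These criteria stop at Gaussian fluctuations. They also involve one Taylor coefficient at a time, so they do not see exponentially small probabilities. In this paper we remove both limitations.

\subsection{Main results}

Let $\theta=\theta_N>0$ be an arbitrary sequence, and put
\[
\sigma=1+\theta N,\qquad \tau_N=\frac1\sigma,\qquad \hbar=\frac1{N\sigma}.
\]
Passing to a subsequence, we assume that $\tau_N\to\tau\in[0,1]$. Fixed temperature has $\tau=0$, and high temperature has $0<\tau<1$.

An \emph{ensemble} is a sequence of random vectors $a=\sigma\xi\in\R^N$. We write $\mu_\xi=\frac1N\sum_i\delta_{\xi_i}$ and $M_k=\frac1N\sum_i\xi_i^k$. For a partition $\la$, let $C_\la$ be the classical joint cumulant of $M_{\la_1},\dots,M_{\la_{\ell(\la)}}$. The Bessel generating function is $G_N(x)=\E\,B_a(x;\theta)$. Expand it in power sums:
\begin{equation}\label{eq:K}
\ln G_N(x)=\sum_{1\le|\la|\le N}\frac{\sigma^{\ell(\la)}K_\la}{m(\la)!}\,p_\la(x)+(\text{terms of degree}>N).
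\end{equation}
Here $m(\la)!$ is the product of the factorials of the multiplicities of the parts of $\la$.

\begin{theorem}[See Theorem \ref{thm:main} for details]\label{thm:introA}
Suppose that $\xi$ has finite moments. Let $\delta,\eta$ be sequences with $\hbar\le\delta\le\eta\le1$, such that $\hbar/\delta$, $\delta/\eta$ and $\eta$ converge. Put $w_1=1$ and $w_r=\delta\eta^{r-2}$ for $r\ge2$. Then $C_\la/w_{\ell(\la)}$ converges for every $\la$ if and only if $K_\la/w_{\ell(\la)}$ converges for every $\la$. The two families of limits determine each other.
\end{theorem}

The choice $\delta=\eta=1$ contains the main theorem of \cite{CX}. The choice $\delta=\hbar$, $\eta=\sqrt\hbar$ contains the two equivalences of \cite{X}, and extends them to all temperatures and to non-Gaussian limits. The choice $\delta=\eta=\hbar$ describes every cumulant at the scale of higher order freeness. The condition $\delta\ge\hbar$ cannot be relaxed by more than a constant factor.

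The second criterion uses no Taylor coefficients. Here is its simplest case.

\begin{theorem}[See Theorem \ref{thm:values} for details]\label{thm:introB}
Let $\theta$ be fixed, and suppose that $\E\, e^{RN\max_i|\xi_i|}\le e^{AN}$ for some $R,A>0$. Let $x^{k,\pm1}\in\C^N$ consist of the $k$ solutions of $z^k=\pm1/(k\sigma)$, followed by zeros. Then $\mu_\xi$ converges weakly, in probability, to a deterministic measure if and only if there are real numbers $\kappa_k$ with
\[
G_N(x^{k,\pm1})\longrightarrow e^{\pm\kappa_k/k}\qquad\text{for all }k\ge1.
\]
The $\kappa_k$ are then the free cumulants of the limit.
\end{theorem}

The full statement characterizes the LLN at every exponential speed up to $\hbar^{-1}$. One would like to drop all control of the tails. This is not possible for criteria of these kinds: without such control, the weak limit is determined neither by the $K_\la$ nor by approximate values of $G_N$ on $\mathrm i\R^N$ (Proposition \ref{prop:nogo}).

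Both theorems rest on the following estimate. Throughout, $\|\cdot\|$ is the maximum norm on $\C^N$ and $\|\cdot\|_1$ is the $\ell^1$ norm.

\begin{theorem}\label{thm:zero}
Let $c_0=10^{-31}$. For all $N\ge1$, $\theta>0$ and $a,x\in\C^N$,
\[
\|a\|\,\|x\|<c_0(1+\theta N)\quad\Longrightarrow\quad B_a(x;\theta)\ne0 .
\]
Moreover, the part $f_n(a,x)$ of degree $n$ in $x$ of $\ln B_a(x;\theta)$ satisfies
\begin{equation}\label{eq:fn}
|f_n(a,x)|\le2\|a\|\,\|x\|_1\Big(\frac{\|a\|\,\|x\|}{c_0\sigma}\Big)^{n-1}.
\end{equation}
\end{theorem}

We have not optimized $c_0$. The order $1+\theta N$ is sharp: with $c_0=6$ the statement fails for every $N\ge2$ and every $\theta$ (Remark \ref{rem:sharp}).

For $\theta=1$, $B_a$ is the Harish-Chandra--Itzykson--Zuber (HCIZ) integral. Its uniform non-vanishing is the analytic problem left open in \cite{GGN}, and is the subject of Novak's work \cite{N}, which uses character expansions on the unitary group. In the limit $\theta\to0$, $B_a$ is a normalized permanent, and the statement is a case of Barvinok's theorem \cite{Bar}. We know of no earlier result of this kind for general $\theta$.

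\subsection{Applications: $\theta$-sums, $\theta$-corners and the HCIZ integral}

In Section \ref{sec:app} we show that convergence of all cumulants at the scale $\hbar^{\ell(\la)-1}$ is preserved by $\theta$-sums and $\theta$-corners. We also show that $\theta$-corners of bounded ensembles preserve the LLN at speed $\hbar^{-1}$.

Cuenca and Xu expand each coefficient of $\ln B_a$ in powers of $1/N$, using the constellations of Chapuy--Do\l\k{e}ga \cite{CD}. We prove that these expansions add up to an asymptotic expansion of the function itself (Theorem \ref{thm:top}). This extends the HCIZ theorem of \cite{N} to all $\theta>0$. For small real parameters and $\theta=\frac12,1$, the leading order goes back to \cite{CGM}.

\subsection{Methodology}

On an orbit of the symmetric group, the Dunkl kernel solves an evolution equation driven by random transpositions. This equation underlies Dunkl's construction of the kernel \cite{D}, and was recently read as a Feynman--Kac formula by Jiang, Jing, Liu and Wang \cite{JJLW}. We show that the logarithm of the solution remains a small sum of local terms, in a norm of the kind used in cluster expansions. The difficult terms are those that depend on more than half of the coordinates. We control them with Hilbert norms and the representation theory of $S_N$.

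The bound \eqref{eq:fn} then takes the place of the topological expansion in \cite{CX,X}. The passage from $\ln B_a$ to $\ln\E B_a$ by classical cumulants, and its inversion degree by degree, follow those two papers.

\section{Bessel generating functions}

\subsection{Conventions}

The size $N$ may run through any sequence of integers tending to infinity. We write $[N]=\{1,\dots,N\}$ and $\langle a,x\rangle=\sum_ia_ix_i$. The operator $s_{ij}$ exchanges the $i$th and $j$th variables. We put $X_k=p_k(x)/N$, and use the notation $M_\la=\prod_iM_{\la_i}$, and similarly $X_\la$ and $t_\la$. Finally, $d$ is the bounded Lipschitz distance between probability measures.

\subsection{Dunkl operators}

Let $\D_i=\partial_i+\theta\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$. The \emph{Dunkl kernel} is the entire function $E(a,x)$ on $\C^N\times\C^N$ with $E(a,0)=1$ and $\D_iE(a,\cdot)=a_iE(a,\cdot)$ for all $i$; see \cite{D,O}. Directly from the definition of $\D_i$,
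\begin{equation}\label{eq:euler}
\sum_ix_i\D_i=\sum_ix_i\partial_i+\theta\LL,\qquad \LL:=\sum_{i<j}(1-s_{ij}).
\end{equation}

\subsection{Multivariate Bessel functions}

The multivariate Bessel function is $B_a(x)=B_a(x;\theta)=\frac1{N!}\sum_{w\in S_N}E(a,wx)$. It satisfies $p_\la(\D)B_a=p_\la(a)B_a$.

Let $P_\mu,Q_\mu$ be the dual Jack bases \cite[VI.10]{M}. Their coefficients in the power sums lie in $\mathbb Q(\theta)$, and $\sum_\mu P_\mu(x)Q_\mu(a)=\exp\big(\theta\sum_kp_k(x)p_k(a)/k\big)$. By \cite[Sec.~4]{OO},
\begin{equation}\label{eq:jack}
B_a(x)=\sum_{\ell(\mu)\le N}\frac{P_\mu(x)Q_\mu(a)}{(\theta N)_\mu},\qquad (\theta N)_\mu=\prod_{(i,j)\in\mu}\big(\theta(N-i+1)+j-1\big).
\end{equation}
In particular, $B_a(x)=B_x(a)$ and $B_{za}(x)=B_a(zx)$. For $N\ge2$, the terms of degree at most two give
\begin{equation}\label{eq:low}
f_1=\frac{p_1(a)p_1(x)}N,\qquad f_2=\frac{N^2\Var(a)\Var(x)}{2(N-1)\sigma},\qquad \Var(a):=\frac{p_2(a)}N-\frac{p_1(a)^2}{N^2}.
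\end{equation}
With one nonzero variable, \eqref{eq:jack} becomes
\begin{equation}\label{eq:one}
B_a(z,0,\dots,0)=\sum_{k\ge0}\frac{z^k}{(\theta N)_k}\,[y^k]\prod_j(1-ya_j)^{-\theta}=\E\, e^{z\langle a,W\rangle},
\end{equation}
where $W$ has the Dirichlet distribution with parameters $(\theta,\dots,\theta)$.

We also use R\"osler's theorem \cite{R}: for real $x$ there is a probability measure $\rho_x$ on the convex hull of $S_Nx$ such that $B_a(x)=\int e^{\langle a,y\rangle}\rho_x(dy)$ for all $a\in\C^N$.

\subsection{Bessel generating functions}

If $\xi$ has finite moments, we define $G_N=\E B_{\sigma\xi}$ as a formal power series, by taking expectations term by term. For the exponentially decaying ensembles of \cite{CX}, this is the Taylor series of a holomorphic function. Since $p_1,\dots,p_N$ are algebraically independent, \eqref{eq:K} defines $K_\la$ for $|\la|\le N$.

\section{Statement of the main theorems}

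For $0<\tau<1$, put $\gamma=\tau^{-1}-1$ and define polynomials $\kappa_k^\tau(m_1,\dots,m_k)$ by
\begin{equation}\label{eq:kappa}
\exp\Big(\frac1\tau\sum_{k\ge1}\frac{\kappa^\tau_k}kz^k\Big)=\sum_{k\ge0}\frac{(z/\tau)^k}{(\gamma)_k}\,[y^k]\exp\Big(\gamma\sum_{j\ge1}\frac{m_j}jy^j\Big).
\end{equation}
Up to scaling, these are the $\gamma$-cumulants of \cite{BCG}. Lemma \ref{lem:first} shows that they extend continuously to $\tau\in[0,1]$, and that the $\kappa^0_k$ are the free cumulants. For a measure $\mu$, we write $\kappa_k^\tau(\mu)$ for their values at the moments of $\mu$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\xi,\delta,\eta,w_r$ be as in Theorem \ref{thm:introA}. Put
\[
\widetilde C_\la=\frac{C_\la}{w_{\ell(\la)}},\qquad\widetilde K_\la=\frac{K_\la}{w_{\ell(\la)}},\qquad \by_N=\Big(\tau_N,\frac1N,\frac\hbar\delta,\frac\delta\eta,\eta\Big)\to\by_\infty .
\]
Fix $n$, and consider only partitions with $1\le|\la|\le n$. There is a polynomial map $\Psi_\by$, depending only on $n$ and $\by\in\R^5$, such that $\widetilde K=\Psi_{\by_N}(\widetilde C)$ for large $N$. For $\by$ near $\by_\infty$ it has a polynomial inverse. The coefficients of $\Psi_\by$ and $\Psi_\by^{-1}$ are rational functions of $\by$, regular at $\by_\infty$. Furthermore:
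\begin{enumerate}[label=(\alph*)]
\item $\widetilde C$ is bounded if and only if $\widetilde K$ is, and $\widetilde C$ converges if and only if $\widetilde K$ does. The limits are related by $\Psi_{\by_\infty}$.
\item (LLN) Let $\delta=\eta=1$. We have $C_{(k)}\to m_k$ for all $k$ and $C_\la\to0$ for $\ell(\la)\ge2$ if and only if $K_{(k)}\to\kappa^\tau_k(m)/k$ for all $k$ and $K_\la\to0$ for $\ell(\la)\ge2$.
\item (CLT) Let $\eta=\sqrt\delta\to0$, and suppose that the limits in (a) exist. Then $\widetilde C_\la\to0$ for all $\ell(\la)\ge3$ if and only if $\widetilde K_\la\to0$ for all $\ell(\la)\ge3$.
\item (All orders) Let $\delta=\eta=\hbar$. If $\theta N\to\infty$, the relation between the limits is the same as for $\theta=1$. If $\theta$ is fixed and $g\ge1$, then $\widetilde C$ equals a polynomial in $1/N$ up to $O(N^{-g})$ if and only if $\widetilde K$ does.
\end{enumerate}
\end{theorem}

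The proof does not use positivity. It applies to any linear functional $\E$ on symmetric polynomials with $\E1=1$.

For the second theorem, fix integers $1\le r_N\le N$ with $\bar v:=\sigma r_N\to\infty$. Assume that for some $R,A>0$,
\begin{equation}\label{eq:tail}
\E\exp\big(R\bar v\|\xi\|\big)\le\exp(A\bar v).
\end{equation}
Uniformly bounded ensembles satisfy this for every $r_N$.

For $k\le N$, let $q=\max(1,\lfloor r_N/k\rfloor)$. For $t\in\R$, let $x^{k,t}\in\C^N$ consist of the $k$ solutions of $z^k=t/(\sigma kq)$, each repeated $q$ times, followed by zeros. We say that the \emph{LLN holds at speed $v_N\to\infty$}, with limit $\mu$, if
\[
\limsup_{N\to\infty}v_N^{-1}\ln\mathbb P\big(d(\mu_\xi,\mu)>\varepsilon\big)<0\qquad\text{for all }\varepsilon>0 .
\]

\begin{theorem}\label{thm:values}
Assume \eqref{eq:tail}.
\begin{enumerate}[label=(\alph*)]
\item The measures $\mu_\xi$ converge weakly, in probability, to a deterministic probability measure $\mu$ if and only if there are real $\kappa_k$ with $G_N(x^{k,\pm1})\to e^{\pm\kappa_k/k}$ for all $k$.
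\item Let $v_N\to\infty$ and $v_N\le\bar v$. The LLN holds at speed $v_N$, with some limit $\mu$, if and only if there are real $\kappa_k$ with
\[
\lim_{s\to0}\ \limsup_{N\to\infty}\ \Big|\frac{\ln G_N(x^{k,sv_N})}{sv_N}-\frac{\kappa_k}k\Big|=0\qquad\text{for all }k.
\]
\end{enumerate}
In both cases $\mu$ has compact support and $\kappa_k=\kappa_k^\tau(\mu)$.
\end{theorem}

Theorem \ref{thm:introB} is part (a) with $r_N=1$. The choice $r_N=N$ gives $\bar v=\hbar^{-1}$.

\section{A zero-free polydisc}\label{sec:zero}

In this section we prove Theorem \ref{thm:zero}. By homogeneity we may fix $x$ with $\|x\|=1$. Let $\OO=S_Nx\subset\C^N$ be its orbit.

\subsection{An evolution equation on the orbit}

Put $V(y)=\langle a,y\rangle$. Let $\psi(t)=e^t$ for $t<0$, and $\psi(t)=0$ for $t\ge0$. For $T>0$, let $U_T(t,\cdot)\colon\OO\to\C$ solve
\begin{equation}\label{eq:U}
\partial_tU_T=-\theta\LL U_T+\psi(t)VU_T\quad(t\ge-T),\qquad U_T(-T,\cdot)=1 .
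\end{equation}

\begin{lemma}\label{lem:limit}
Both $|U_T(t,y)|$ and $|B_a(x)|$ are at most $e^{\|a\|\|x\|_1}$, and
\[
B_a(x)=\lim_{T\to\infty}\lim_{t\to\infty}U_T(t,x).
\]
\end{lemma}

\begin{proof}
The operator $-\theta\LL$ generates an irreducible symmetric Markov chain on $\OO$. Its semigroup contracts the maximum norm. Since $|V|\le\|a\|\|x\|_1$ and $\int\psi=1$, the evolution \eqref{eq:U} increases this norm by a factor of at most $e^{\|a\|\|x\|_1}$.

By \eqref{eq:euler}, the function $E(a,e^ty)$ solves the same equation for $t<0$, and it tends to $1$ as $t\to-\infty$. Hence $U_T(0,y)\to E(a,y)$ as $T\to\infty$. Finally, as $t\to\infty$, $U_T(t,x)$ tends to the average of $U_T(0,\cdot)$ over $\OO$.
\end{proof}

\subsection{Local norms}

Let $H$ be the Hilbert space of series $f=\sum_{m\ge0}f_my^m$ with $\|f\|_H^2=\sum_m(m+1)^2|f_m|^2<\infty$. For $S\subset[N]$, let $H_S$ be the Hilbert tensor product of copies of $H$ in the variables $y_i$, $i\in S$. Its elements are continuous on the closed unit polydisc, so they restrict to $\OO$. The inclusions $H_S\subset H_{S'}$ for $S\subset S'$ are isometric, and so are permutations of the variables. We denote all these norms by $\|\cdot\|_H$.

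A \emph{substitution} is one of the maps $y_i:=c$ with $|c|\le1$, or $y_i:=y_j$. \emph{Every substitution has norm at most $3$.} This follows from the Cauchy--Schwarz inequality, together with $\sum_m(m+1)^{-2}<9$ and
\[
\sum_{m+n=l}\frac{(l+1)^2}{(m+1)^2(n+1)^2}\le\sum_{m+n=l}\Big(\frac2{(m+1)^2}+\frac2{(n+1)^2}\Big)<9 .
\]

Fix $\omega=10^8$. For $F\in H_S$ put $|F|_S=\omega^{\min(|S|,N/2)}\|F\|_H$. Then
\begin{equation}\label{eq:prod}
|FF'|_{S\cup S'}\le|F|_S\,|F'|_{S'}\qquad(F\in H_S,\ F'\in H_{S'}).
\end{equation}
Indeed, $FF'$ is obtained from $F\otimes F'$ by $|S\cap S'|$ substitutions, which cost at most $3^{|S\cap S'|}$. By concavity of $\min(\cdot,N/2)$, the weights gain at least $\omega^{\min(|S\cap S'|,N/2)}\ge\omega^{|S\cap S'|/2}$.

Call $S$ \emph{admissible} if $1\le|S|\le N/2$ or $S=[N]$. For nonempty $S$, let $\bar S=S$ if $|S|\le N/2$, and $\bar S=[N]$ otherwise. Note that $|F|_{\bar S}=|F|_S$ for $F\in H_S$. Define
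\[
\chi_i(S)=\mathbf 1_{i\in S}+|S|/N .
\]
This function is monotone and subadditive in $S$, and $\chi_i(\bar S)\le4\chi_i(S)$.

A \emph{presentation} of $\varphi\colon\OO\to\C$ is an identity $\varphi=\mathrm{const}+\sum_SF_S$ on $\OO$, with $S$ admissible and $F_S\in H_S$. To a presentation we attach the numbers
\[
\nu_i=\sum_S\chi_i(S)\,|F_S|_S,\qquad D_i=\sum_S\chi_i(S)\,|S|\,|F_S|_S\ge\nu_i .
\]
Let $[\varphi]$ be the infimum of $\max_i\nu_i$ over all presentations. Every function on $\OO$ is the restriction of a polynomial. So $[\,\cdot\,]$ is a finite seminorm on a finite-dimensional space, and is therefore continuous. Since $\sup_\OO|F_S|\le3^{|S|}\|F_S\|_H\le|F_S|_S$ and $\chi_i(S)\ge1/N$, we have
\begin{equation}\label{eq:osc}
|\varphi(y)-\varphi(y')|\le2N[\varphi]\qquad(y,y'\in\OO).
\end{equation}
Also $\|a_jy_j\|_H=2|a_j|$ and $\sum_j\chi_i(\{j\})=2$, so that $[V]\le16\,\omega\|a\|$.

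\subsection{Technical lemmas on the action of transpositions}

The first lemma says that, on $\OO$, a function that is symmetric in some variables can be written without them.

\begin{lemma}\label{lem:elim}
Let $J\subset[N]$ be nonempty, and let $F\in H_{[N]}$ be symmetric in the variables $y_j$, $j\in J$. There is $F^\flat\in H_{J^c}$ with $F^\flat=F$ on $\OO$ and $\|F^\flat\|_H\le12^N\|F\|_H$.
\end{lemma}

\begin{proof}
Let $m=|J|$, and introduce a commuting indeterminate $\zeta_c$ for each $c\in\C$. For $y\in\OO$,
\[
\prod_{j\in J}(1+z\zeta_{y_j})=\prod_{j=1}^N(1+z\zeta_{x_j})\prod_{i\in J^c}(1+z\zeta_{y_i})^{-1}.
\]
Take the coefficient of $z^m$. Then apply the linear functional $\zeta_{c_1}\cdots\zeta_{c_m}\mapsto F(c_1,\dots,c_m;y_{J^c})$, which is well defined by symmetry. We obtain
\[
F(y)=\sum_{r=0}^m(-1)^r\sum_{I,I'}F(x_I,y_{I'};y_{J^c}).
\]
Here $I$ runs over subsets of $[N]$ of size $m-r$, and $I'$ runs over multisets of size $r$ in $J^c$. For each $r$ there are at most $2^N$ such multisets, so there are at most $4^N$ terms in all. Each term is obtained from $F$ by $m\le N$ substitutions.
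\end{proof}

\begin{lemma}\label{lem:lin}
For each admissible $S$ there is a self-adjoint operator $A_S$ on $H_S$, with $|S|/8\le A_S\le2N$, that has the following property. For every $F\in H_S$,
\[
-\tfrac1N\LL F=-A_SF+\sum_{S'}F'_{S'}+\mathrm{const}\quad\text{on }\OO,\qquad\sum_{S'}|F'_{S'}|_{S'}\le\frac{|S|}{16}|F|_S ,
\]
where $S'$ runs over admissible proper subsets of $S$ and $F'_{S'}\in H_{S'}$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $k=|S|\le N/2$.} If $i\in S$ and $j\notin S$, then $s_{ij}F=F|_{y_i:=y_j}$. On $\OO$, the multisets $\{y_j\}$ and $\{x_j\}$ coincide. Hence $\sum_{j\notin S}s_{ij}F=NF'_{S\setminus i}-F$ on $\OO$, where
\[
F'_{S\setminus i}=\frac1N\Big(\sum_{j=1}^NF|_{y_i:=x_j}-\sum_{j\in S\setminus i}F|_{y_i:=y_j}\Big),\qquad\|F'_{S\setminus i}\|_H\le5\|F\|_H .
\]
So the identity holds with
\[
A_S=\frac1N\Big(k(N-k+1)+\sum_{i<j\in S}(1-s_{ij})\Big),
\]
which lies between $k/2$ and $k$. The terms $F'_{S\setminus i}$ have total weighted norm at most $5k|F|_S/\omega$.

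\smallskip
\textbf{Case 2: $S=[N]$.} Decompose the unitary representation $H_{[N]}$ of $S_N$ into isotypic components, indexed by partitions $\la$ of $N$. On the component $\la$, the sum of all transpositions acts by the sum of the contents of $\la$, which is at most $N(\la_1-1)/2$. Therefore $\LL\ge N(N-\la_1)/2$ on this component.

Let $m=\lceil3N/4\rceil$, and let $\Pi$ be the orthogonal projection onto the components with $\la_1\ge m$. Then $A_S=\frac1N\LL+\frac N8\Pi$ lies between $N/8$ and $2N$. It remains to rewrite $\frac N8\Pi F$.

Let $\Pi_J$ be the symmetrization in the variables indexed by $J$. Let $Z$ be the average of $\Pi_J$ over all $J$ with $|J|=m$. It is central. Taking traces and using the branching rule, we see that it acts on the component $\la$ by the scalar $f^{\la/(m)}/f^\la$, where $f$ counts standard tableaux.

Suppose that $\la_1\ge m$, and let $\bar\la$ be $\la$ without its first row. Filling the first row first shows that $f^{\la/(m)}\ge f^{\bar\la}$. Choosing the entries of the first row shows that $f^\la\le\binom N{\la_1}f^{\bar\la}$. Hence $Z\ge2^{-N}$ on the range of $\Pi$. Thus $\Pi F=ZF_1$ for some $F_1$ with $\|F_1\|_H\le2^N\|F\|_H$.

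Now apply Lemma \ref{lem:elim} to each $\Pi_JF_1$. Since $|J^c|\le N/4$, this writes $\frac N8\Pi F$ on $\OO$ in the required form, with total weighted norm at most
\[
\frac N8\,24^N\omega^{N/4}\|F\|_H=\frac N8\Big(\frac{24}{100}\Big)^N|F|_{[N]}\le\frac N{16}|F|_{[N]}.\qedhere
\]
\end{proof}

For a pair $e=\{k,l\}$, write $\nabla_e=s_{kl}-1$. Define
\[
\mathcal R(\varphi)=\frac1N\sum_e\big(\exp(\nabla_e\varphi)-1-\nabla_e\varphi\big).
\]

\begin{lemma}\label{lem:nonlin}
Suppose that $\varphi$ has a presentation with $\max_i\nu_i\le\varepsilon$, where $\rho:=4\omega\varepsilon\le1$. Then $\mathcal R(\varphi)$ has a presentation whose numbers $\nu_i'$ satisfy $\nu_i'\le8\rho^2+16\,\omega\rho D_i$.
\end{lemma}

\begin{proof}
If $S\cap e=\emptyset$, then $\nabla_eF_S=0$. Otherwise $\nabla_eF_S\in H_{S\cup e}$ and $|\nabla_eF_S|_{S\cup e}\le2\omega|F_S|_S$. For $e=\{k,l\}$, the sum of these norms over $S$ is at most $2\omega(\nu_k+\nu_l)\le\rho$.

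Expand the exponential into terms $\frac1{n!}\prod_{j=1}^n\nabla_eF_{S_j}$ with $n\ge2$. Assign such a term to $\bar Y$, where $Y=e\cup S_1\cup\dots\cup S_n$. We use \eqref{eq:prod} and the inequality $\chi_i(\bar Y)\le4\chi_i(e)+4\sum_j\chi_i(S_j)$. This gives
\[
\nu_i'\le\frac4N\sum_e\chi_i(e)\,(\exp\rho-1-\rho)+\frac4N(\exp\rho-1)\sum_S\ \sum_{e:\,e\cap S\ne\emptyset}2\omega\,\chi_i(S)|F_S|_S .
\]
Here $\sum_e\chi_i(e)\le2N$, and at most $N|S|$ pairs meet $S$. Finally, $\exp\rho-1-\rho\le\rho^2$ and $\exp\rho-1\le2\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

Let $\|a\|<c_0\sigma$, and put $\varepsilon_0=2^{-13}\omega^{-2}$.

\smallskip
\textbf{Step 1.} As long as $U_T(t,\cdot)$ has no zeros, its continuous logarithm $\varphi(t)$, with $\varphi(-T)=0$, satisfies
\[
\dot\varphi=\theta N\Big(-\tfrac1N\LL\varphi+\mathcal R(\varphi)\Big)+\psi V ,
\]
where $\dot\varphi$ is the right derivative. Suppose that $[\varphi(t)]<\varepsilon\le\varepsilon_0$, and choose a presentation with $\max_i\nu_i\le\varepsilon$.

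For $0<h\le1/(2\theta N^2)$, the operator $1-h\theta NA_S$ has norm at most $1-h\theta N|S|/8$. Apply Lemmas \ref{lem:lin} and \ref{lem:nonlin}, and use the monotonicity of $\chi_i$. We get a presentation of $\varphi+h\theta N(-\frac1N\LL\varphi+\mathcal R(\varphi))$ whose $i$th number is at most
\[
\nu_i+h\theta N\Big(-\frac{D_i}8+\frac{D_i}{16}+16\,\omega\rho D_i+8\rho^2\Big).
\]
Since $\varepsilon\le\varepsilon_0$, we have $16\,\omega\rho\le1/128$ and $8\rho^2\le\varepsilon/64$. Since $D_i\ge\nu_i$, the last display is at most
\[
\Big(1-\frac{7h\theta N}{128}\Big)\nu_i+\frac{h\theta N}{64}\,\varepsilon\le\Big(1-\frac{h\theta N}{32}\Big)\varepsilon .
\]
Let $\varepsilon$ decrease to $[\varphi(t)]$. We conclude that, whenever $[\varphi]<\varepsilon_0$, the upper right Dini derivative satisfies
\begin{equation}\label{eq:dini}
\frac{d^+}{dt}[\varphi]\le-\frac{\theta N}{32}[\varphi]+16\,\omega\|a\|\psi(t).
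\end{equation}

\textbf{Step 2.} Let $[-T,t_*)$ be the maximal interval on which $U_T$ has no zeros and $[\varphi]<\varepsilon_0$. Integrating \eqref{eq:dini}, we find that on this interval
\[
[\varphi(t)]\le\frac{16\,\omega\|a\|}{1+\theta N/32}\le512\,\omega c_0<\varepsilon_0 .
\]
Suppose that $t_*<\infty$. By \eqref{eq:osc}, the ratios $U_T(t,y)/U_T(t,y')$ stay bounded as $t\uparrow t_*$. The vector $U_T(t_*,\cdot)$ is nonzero, because \eqref{eq:U} is linear. So none of its entries vanishes. By continuity $[\varphi(t_*)]<\varepsilon_0$, and the interval can be extended. This contradiction shows that $U_T$ never vanishes.

\smallskip
\textbf{Step 3.} As functions of $a$ in the polydisc $\|a\|<c_0\sigma$, the $U_T(t,x)$ are holomorphic, zero-free, uniformly bounded, and equal to $1$ at $a=0$. By Lemma \ref{lem:limit} and the theorems of Montel and Hurwitz, $B_a(x)$ is zero-free there too.

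For arbitrary nonzero $a$ and $x$, the function $\ln B_a(zx)=\sum_nf_nz^n$ is therefore holomorphic in the disc $|z|<r:=c_0\sigma/(\|a\|\|x\|)$. By Lemma \ref{lem:limit}, its real part is at most $r\|a\|\|x\|_1$. Carath\'eodory's inequality gives $|f_n|\le2r^{1-n}\|a\|\|x\|_1$, which is \eqref{eq:fn}. \qed

\begin{remark}\label{rem:sharp}
Suppose that non-vanishing holds with a constant $c$, for some $N\ge2$ and some $\theta$. Then \eqref{eq:fn} holds with $c$ in place of $c_0$. Take $a=x\in\{\pm1\}^N$ with $|p_1(x)|\le1$. By \eqref{eq:low}, $(8/9)^2N/(2\sigma)\le f_2\le2N/(c\sigma)$. Hence $c<6$.
\end{remark}

\section{Necessary and sufficient conditions on the coefficients}

\subsection{An analytic expansion of the multivariate Bessel function}

For $n\le N$, define numbers $h_{\la\nu}$ by
\[
\hbar f_n(\sigma\xi,x)=\sum_{|\la|=|\nu|=n}h_{\la\nu}X_\la M_\nu .
\]
In this subsection $\theta$ and $N$ are free parameters. We regard $h_{\la\nu}$ as a function of $\tau=1/\sigma\in(0,1)$ and $u=1/N$.

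\begin{proposition}\label{prop:h}
Let $|\la|=|\nu|=n$. Then $|h_{\la\nu}|\le C_1^n$ for all $N\ge n$ and $\theta>0$, where $C_1=100/c_0$. Moreover, $h_{\la\nu}$ is a rational function of $(\tau,u)$ that is regular on $[0,1]\times\{0\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first show that any complex numbers $X_1,\dots,X_n$ with $|X_k|\le10^{-k}$ come from some $x$ with $\|x\|\le1$. Let $F(z)=\exp(-N\sum_{k\le n}X_kz^k/k)$. Then $|F|\ge0.9^N$ for $|z|\le1$, and $|F|\le2^N$ for $|z|=5$. So the terms of $F$ of degree $>N$ add up to less than $0.4^N$ for $|z|\le1$. The Taylor polynomial of degree $N$ thus has no zeros in the closed unit disc. Writing it as $\prod_{i=1}^N(1-x_iz)$ gives the required $x$.

The same argument applies to the $M_k$, with complex $\xi$. By \eqref{eq:fn}, $\hbar|f_n(\sigma\xi,x)|\le c_0^{-n}$ when $\|\xi\|,\|x\|\le1$. Cauchy's inequalities in the variables $X_k,M_k$ now give the bound.

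\smallskip
\textbf{Step 2.} Let $\mathsf B$ be the matrix of coefficients of $p_\la(x)p_\nu(a)$ in $B_a(x)$, for $|\la|=|\nu|=n$. Let $\Gamma_{\la\nu}=p_\la(\D)p_\nu$, which is a number. The eigenvalue equations for $B_a$ give $\Gamma=\mathsf B^{-1}$. By \eqref{eq:jack} and the Cauchy identity, the entries of $\Gamma$ lie in $\mathbb Q(\theta)[N]$, and
\[
\det\Gamma=\mathrm{const}\cdot\prod_{|\mu|=n}\theta^{-\ell(\mu)}(\theta N)_\mu .
\]
For each integer $N\ge n$, the entries of $\Gamma$ are polynomials in $\theta$, by the definition of $\D_i$. By interpolation in $N$, they lie in $\mathbb Q[\theta,N]$. The determinant is a constant times a product of factors $N-i$ and $\theta(N-i)+j$, with $i\ge0$ and $j\ge1$.

The polynomial $f_n$ is a polynomial in the homogeneous parts of $B_a$ of degree at most $n$. Substitute $N=1/u$ and $\theta=u(1-\tau)/\tau$. It follows that $h_{\la\nu}=\Lambda/\Delta$, where $\Lambda$ is a Laurent polynomial in $\tau,u$, and $\Delta$ is a product of factors
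\[
1-iu\qquad\text{and}\qquad(1-\tau)(1-iu)+j\tau\quad(j\ge1).
\]
These factors do not vanish on $[0,1]\times\{0\}$.

By Step 1, $\Lambda$ is bounded on the set of $(\tau,1/N)$ with $0<\tau<1$ and $N\ge n$. Letting $\tau\to0$ for each $N$ shows that $\Lambda$ contains no negative powers of $\tau$. Letting $N\to\infty$ for each $\tau$ does the same for $u$. So $\Lambda$ is a polynomial.
\end{proof}

Put $t_k=\sigma p_k(x)=X_k/\hbar$ and $b_\la=m(\la)!\sum_\nu h_{\la\nu}M_\nu$. Up to degree $N$, we then have
\begin{equation}\label{eq:b}
\ln B_{\sigma\xi}(x)=\sum_\la\hbar^{\ell(\la)-1}b_\la\frac{t_\la}{m(\la)!},\qquad\ln G_N(x)=\sum_\la K_\la\frac{t_\la}{m(\la)!}.
\end{equation}

\begin{lemma}\label{lem:first}
At $u=0$, we have $kb_{(k)}=\kappa^\tau_k(M)$. Thus $\kappa_k^\tau$ extends continuously to $\tau\in[0,1]$. It equals $m_k\prod_{j=0}^{k-2}(1+j\tau)^{-1}$ plus a polynomial in $m_1,\dots,m_{k-1}$. The $\kappa_k^0$ are the free cumulants.
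\end{lemma}

\begin{proof}
Put $x=(z,0,\dots,0)$ in \eqref{eq:b}. The term indexed by $\la$ becomes $\sigma u^{\ell(\la)-1}b_\la z^{|\la|}/m(\la)!$. Compare with \eqref{eq:one}, fix $\theta N=\gamma$, and let $N\to\infty$. This gives \eqref{eq:kappa}, from which the coefficient of $m_k$ can be read off.

For the last claim, take $\theta=1$ and deterministic $\xi$ whose moments converge. By the main theorem of \cite{CX}, $kK_{(k)}=kb_{(k)}$ tends to the $k$th free cumulant of the limit. The possible limits of $(M_1,\dots,M_k)$ form a set with nonempty interior, so the two polynomials agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Step 1.} Let $r=\ell(\la)$. Differentiate $\ln G_N=\ln\E\exp(\ln B_{\sigma\xi})$ in $t_{\la_1},\dots,t_{\la_r}$ at $t=0$. By \eqref{eq:b},
\begin{equation}\label{eq:cum}
K_\la=\sum_\pi\hbar^{\,r-|\pi|}\operatorname{cum}\big(b_{\la_I}:I\in\pi\big).
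\end{equation}
Here $\pi$ runs over set partitions of $[r]$, and $\la_I$ is the partition with parts $\la_i$, $i\in I$.

Expand each $b_{\la_I}$ into monomials in the $M_k$. The formula of Leonov and Shiryaev \cite{LS} expresses the joint cumulant of $p$ monomials as a sum of products of joint cumulants of their factors. The sum runs over those set partitions of the factors that connect all $p$ monomials. Hence $K_\la$ is a finite sum of terms
\begin{equation}\label{eq:term}
c(\tau_N,1/N)\,\hbar^{\,r-p}\,C_{\mu^1}\cdots C_{\mu^s},\qquad1\le p\le r,\qquad\sum_j|\mu^j|=|\la|,\qquad\sum_j(r_j-1)\ge p-1 ,
\end{equation}
where $r_j=\ell(\mu^j)$. The last inequality expresses connectedness. By Proposition \ref{prop:h}, the rational functions $c$ are regular on $[0,1]\times\{0\}$.

\smallskip
\textbf{Step 2.} Let $y_0=\hbar/\delta$, $y_1=\delta/\eta$ and $y_2=\eta$. Then $\hbar=y_0y_1y_2$, and $w_r=y_1y_2^{r-1}$ for $r\ge2$. Pass to the variables $\widetilde K$ and $\widetilde C$. The factor $\hbar^{r-p}$ in \eqref{eq:term} becomes $y_0^{e_0}y_1^{e_1}y_2^{e_2}$, where
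\[
e_0=r-p,\qquad e_1=r-p+\#\{j:r_j\ge2\}-\mathbf 1_{r\ge2},\qquad e_2=\sum_j(r_j-1)-(p-1).
\]
All three exponents are nonnegative. For $e_1$, note that $p=r\ge2$ forces some $r_j\ge2$. This defines $\Psi_\by$, with coefficients regular at $\by_\infty$.

\smallskip
\textbf{Step 3.} Fix a degree $l\le n$. The terms with $s\ge2$ involve only degrees less than $l$. The terms with $s=1$ form a square matrix $\widetilde T_l(\by)$, indexed by the partitions of $l$. It suffices to show that $\det\widetilde T_l(\by_\infty)\ne0$. Cramer's rule and induction on $l$ then give the inverse map.

Let $T_l(\tau,u)$ be the corresponding matrix before rescaling, with $\hbar=\tau u$. The matrices $\widetilde T_l(\by_N)$ and $T_l(\tau_N,1/N)$ are conjugate by a diagonal matrix. Hence $\det\widetilde T_l(\by_\infty)=\det T_l(\tau,0)$.

At $u=0$, only the terms with $p=r$ remain. Such a term has $\ell(\mu^1)\ge r$, with equality only when the linear monomial $M_{\la_i}$ is taken from every $b_{(\la_i)}$. In that case $\mu^1=\la$. So $T_l(\tau,0)$ is triangular, and its diagonal entries are nonzero by Lemma \ref{lem:first}. This proves the main assertion, and (a) follows.

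\smallskip
\textbf{Step 4.} In (b), $y_0\to0$, so only the terms with $p=r$ survive. For $r\ge2$, each of them contains a factor with $r_j\ge2$. Thus $\Psi_{\by_\infty}$ sends $(m;0)$ to $((\kappa_k^\tau(m)/k)_k;0)$, where the second entry collects the partitions of length at least $2$. Since $\Psi_{\by_\infty}$ is injective, (b) follows.

In (c), $y_1,y_2\to0$, so the surviving terms have $e_1=e_2=0$. For $r\ge3$, this forces $p=r$, with one $r_j$ equal to $r$ and all others equal to $1$. Hence the limit of $\widetilde K_\la$ is a nonzero multiple of the limit of $\widetilde C_\la$, plus a linear combination of limits of $\widetilde C_\mu$ with $\ell(\mu)=r$ and $|\mu|<|\la|$. Induction on $|\la|$ proves (c).

In (d), $\by_\infty=(0,0,1,1,0)$ whenever $\theta N\to\infty$. For fixed $\theta$, the vector $\by_N$ is an analytic function of $1/N$ near $0$. So both $\Psi_{\by_N}$ and its inverse preserve expansions in $1/N$. \qed

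\begin{remark}
Equations \eqref{eq:low} and \eqref{eq:cum} give $K_{(1,1)}=C_{(1,1)}-2\hbar K_{(2)}$. Take deterministic $\xi$ with convergent moments and positive limiting variance. Then $C_\la=0$ for $\ell(\la)\ge2$, while $K_{(1,1)}$ has exact order $\hbar$. So the equivalence fails whenever $\delta=o(\hbar)$.
\end{remark}

\section{Necessary and sufficient conditions on the values}

\subsection{Proof of Theorem \ref{thm:values}}

Fix $L$ with $RL/2\ge A+1$, and let $\Omega=\{\|\xi\|\le L\}$. By \eqref{eq:tail},
\begin{equation}\label{eq:bad}
\mathbb P(\Omega^c)\le\E\big[e^{R\bar v\|\xi\|/2};\,\Omega^c\big]\le e^{-\bar v}.
\end{equation}
The constants below may depend on $k$, $R$ and $L$.

\smallskip
\textbf{Step 1.} We claim that, for a small constant $c>0$ and $|t|\le c\bar v$, the number $G_N(x^{k,t})$ is positive when $N$ is large, and
\begin{equation}\label{eq:laplace}
\ln G_N(x^{k,t})=\ln\E\big[e^{tb_{(k)}}\mid\Omega\big]+O\big(t^2/\bar v+e^{-\bar v/2}\big).
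\end{equation}

Write $x=x^{k,t}$. We have $r_N/2\le kq\le kr_N$. Also $\|x\|^k=|t|/(\sigma kq)\le2c$ and $\|x\|_1=kq\|x\|$.

The multiset of coordinates of $x$ is invariant under complex conjugation, so $B_{\sigma\xi}(x)$ and all $f_n(\sigma\xi,x)$ are real. It is also invariant under multiplication by $e^{2\pi\mathrm i/k}$, so $f_n=0$ unless $k$ divides $n$. Since $t_j=0$ for $j<k$ and $t_k=t$, equation \eqref{eq:b} gives $f_k=tb_{(k)}$.

Choose $c$ so small that $L\|x\|\le c_0/2$. On $\Omega$, the bound \eqref{eq:fn} gives
\[
\sum_{j\ge2}|f_{jk}|\le2c_0\,\sigma kq\sum_{j\ge2}\big(L\|x\|/c_0\big)^{jk}=O(t^2/\bar v).
\]
So $B_{\sigma\xi}(x)=\exp(tb_{(k)}+O(t^2/\bar v))$ on $\Omega$. By Proposition \ref{prop:h}, $b_{(k)}$ is bounded on $\Omega$. For small $c$ it follows that $B_{\sigma\xi}(x)\ge e^{-\bar v/2}$ there.

For small $c$ we also have $\|x\|_1\le Rr_N/2$. Lemma \ref{lem:limit} then gives $|B_{\sigma\xi}(x)|\le e^{R\bar v\|\xi\|/2}$. By \eqref{eq:bad}, the event $\Omega^c$ contributes at most $e^{-\bar v}$ to $G_N(x)$. This proves \eqref{eq:laplace}.

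\smallskip
\textbf{Step 2.} By \eqref{eq:bad}, conditioning on $\Omega$ affects neither form of the LLN, so we condition on it from now on. By Proposition \ref{prop:h} and Lemma \ref{lem:first}, $kb_{(k)}=\kappa_k^\tau(\mu_\xi)+o(1)$ uniformly.

The map $\mu\mapsto(\kappa^\tau_k(\mu))_{k\ge1}$ is continuous and injective on the compact set of probability measures on $[-L,L]$. It is therefore a homeomorphism onto a closed subset of $\R^{\mathbb N}$. Consequently, $\mu_\xi$ converges to some $\mu$ in probability, or at speed $v_N$, if and only if every $b_{(k)}$ converges in the same sense to some constant $\kappa_k/k$. In that case $\kappa_k=\kappa_k^\tau(\mu)$.

\smallskip
\textbf{Step 3.} Let $Y=b_{(k)}-\kappa_k/k$. It is bounded by a constant $C$. By \eqref{eq:laplace}, the condition in (a) says that $\E e^{\pm Y}\to1$. This follows from $Y\to0$ in probability. Conversely, it implies $\E(\cosh Y-1)\to0$, and hence $Y\to0$ in probability.

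By \eqref{eq:laplace} and $v_N\le\bar v$, the condition in (b) says that
\[
\lim_{s\to0}\limsup_{N\to\infty}\Big|\frac{\ln\E e^{sv_NY}}{sv_N}\Big|=0 .
\]
The rest is the standard argument for exponential convergence \cite{El}. Assume this condition and fix $\varepsilon>0$. For some $s>0$ and all large $N$, we have $\E e^{\pm sv_NY}\le e^{sv_N\varepsilon/2}$. Markov's inequality gives $\mathbb P(|Y|>\varepsilon)\le2e^{-sv_N\varepsilon/2}$.

Conversely, suppose that $\mathbb P(|Y|>\varepsilon)\le e^{-c_\varepsilon v_N}$ for large $N$, with $c_\varepsilon>0$. For $|s|<c_\varepsilon/C$ and large $N$, the expectation $\E e^{sv_NY}$ lies between $\frac12e^{-|s|v_N\varepsilon}$ and $2e^{|s|v_N\varepsilon}$. As $\varepsilon$ is arbitrary, the condition follows. \qed

\subsection{Some control of the tails is needed}

\begin{proposition}\label{prop:nogo}
Let $\mu,\mu'$ be any probability measures on $\R$, and let $\varepsilon_N>0$ be any sequence. There are two ensembles, with all exponential moments finite for each $N$, whose empirical measures converge weakly, in probability, to $\mu$ and $\mu'$, and which satisfy
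\[
K_\la=K'_\la\quad\text{for all }|\la|\le N,\qquad\sup_{x\in\R^N}|G_N(\mathrm ix)-G'_N(\mathrm ix)|\le\varepsilon_N .
\]
\end{proposition}

\begin{proof}
We may assume that $\varepsilon_N\to0$. Take deterministic $\xi,\xi'$ with the required limits. Add to the first coordinate of each a centered Gaussian variable of variance $\Lambda^2/\sigma^2$. This does not change the weak limits.

By \eqref{eq:one} and symmetry, the first marginal of R\"osler's measure $\rho_x$ is the law of $\langle x,W\rangle$. Hence, for real $x$,
\[
|G_N(\mathrm ix)-G_N'(\mathrm ix)|\le\min\big(2,\ \sigma\|\xi-\xi'\|_1\|x\|\big)\,\E\, e^{-\Lambda^2\langle x,W\rangle^2/2}.
\]
The first factor is small near $x=0$. For $x\neq0$, we have $\langle x,W\rangle\ne0$ almost surely. By Dini's theorem and homogeneity, the second factor tends to $0$ as $\Lambda\to\infty$, uniformly outside any neighborhood of $0$. Choose $\Lambda$ so that the supremum is at most $\varepsilon_N/2$.

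Next, let $\mathbf p(\zeta)=(p_\la(\zeta))_{1\le|\la|\le N}$. Its coordinates are linearly independent functions on $\R^N$, so some vectors $\mathbf p(\zeta_j)$ form a basis. Let $\Delta$ be the expectation of $\mathbf p$ under the first ensemble minus that under the second. By homogeneity, the solution of $\sum_jc_j\mathbf p(L\zeta_j)=\Delta$ has $c_j=O(1/L)$ as $L\to\infty$.

Add $\sum_jc_j^-\delta_{L\zeta_j}$ to the first law and $\sum_jc_j^+\delta_{L\zeta_j}$ to the second. Add multiples of $\delta_0$ to bring both masses to $1+\sum_j|c_j|$, and normalize. The expectations of $\mathbf p$ now agree, and hence so do the $K_\la$. Since $|B_a(\mathrm ix)|\le1$ for real $a$ and $x$, it remains to choose $L$ with $\sum_j|c_j|\le\varepsilon_N/4$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{$\theta$-additions and $\theta$-corners}

The $\theta$-sum of two ensembles is the linear functional on symmetric polynomials whose generating function is the product of theirs. Its positivity for general $\theta$ is a well-known conjecture, which we neither use nor address.

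Fix $0<\alpha<1$ and put $n=\lfloor\alpha N\rfloor$. The $\theta$-corner of $a$ is a random vector $a'\in\R^n$ with $\|a'\|\le\|a\|$, whose generating function is $G_N(x_1,\dots,x_n,0^{N-n})$; see \cite[Sec.~6.3]{CX}. We normalize it by $\sigma'=1+\theta n$.

\begin{corollary}
Let $\theta_N>0$ be any sequence with $\tau_N\to\tau$.
\begin{enumerate}[label=(\alph*)]
\item The property that $\hbar^{1-\ell(\la)}C_\la$ converges for every $\la$ is preserved by $\theta$-sums and $\theta$-corners.
\item If $\xi$ is uniformly bounded and satisfies the LLN at speed $N(1+\theta N)$, then its $\theta$-corner satisfies the LLN at the same speed.
\end{enumerate}
\end{corollary}

In particular, both parts apply to bounded deterministic spectra with a weak limit.

\begin{proof}
Under $\theta$-sums, the $K_\la$ add. Under corners, $K_\la$ is multiplied by $(\sigma/\sigma')^{\ell(\la)}$, and $\sigma/\sigma'\to(\tau+\alpha(1-\tau))^{-1}$. So (a) follows from Theorem \ref{thm:main} with $\delta=\eta=\hbar$.

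For (b), apply Theorem \ref{thm:values}(b) to both ensembles with $r_N=n$, at the speeds $\sigma n$ and $\sigma'n$. Both speeds are of order $N\sigma$. The vector $x^{k,s\sigma'n}$ for the corner, padded with zeros, equals the vector $x^{k,s\sigma n}$ for the original ensemble. So the criterion passes to the corner, with each $\kappa_k$ multiplied by $\lim\sigma/\sigma'$.
\end{proof}

\subsection{The HCIZ integral and its topological expansion}

\begin{theorem}\label{thm:top}
There is an absolute constant $c_1>0$ with the following property. For each fixed $\theta>0$ there are numbers $h^{(j)}_{\la\nu}$, independent of $N$, such that for every $g\ge1$,
\[
\frac1{\theta N^2}\ln B_{\theta N\xi}(x)=\sum_{j=0}^{g-1}\frac1{N^j}\sum_{|\la|=|\nu|\ge1}h^{(j)}_{\la\nu}X_\la M_\nu+O(N^{-g}),
\]
uniformly over $\xi,x\in\C^N$ with $\|\xi\|\,\|x\|\le c_1$. The inner series converge absolutely and uniformly. The numbers $h^{(0)}_{\la\nu}$ do not depend on $\theta$.
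\end{theorem}

The $h^{(j)}_{\la\nu}$ are the coefficients of the termwise expansion in $1/N$, so they are the constellation counts of \cite{CX}. The proof borrows the use of Markov's inequality from the polynomial method of \cite{CGTV}.

\begin{proof}
Let $|\la|=|\nu|=n\le N$. The coefficient of $X_\la M_\nu$ on the left is $h(u)=(\theta N/\sigma)^{n-1}h_{\la\nu}$, where $u=1/N$. By Proposition \ref{prop:h}, $|h(1/N)|\le C_1^n$, and $h(0)=h_{\la\nu}(0,0)$ does not depend on $\theta$.

By \eqref{eq:jack}, the product of $h$ and $\prod_{0\le i,j<n}(\theta(N-i)+j)^n$ is a polynomial in $N$. Its degree is at most $n^3$, because $h$ is bounded. Thus $h=F/\Delta$, where $F$ is a real polynomial in $u$ of degree at most $n^3$, and
\[
\Delta(u)=\prod_{0\le i,j<n}\big(1+(j/\theta-i)u\big)^n .
\]

Let $N_0=C_\theta n^6$, where $C_\theta\ge4$ is an integer so large that $\frac12\le|\Delta|\le2$ for $|u|\le1/N_0$. On $I=[0,1/N_0]$, Markov's inequality reads $\sup_I|F'|\le2n^6N_0\sup_I|F|$. Every point of $I$ is within $N_0^{-2}$ of some $1/N$ with $N\ge N_0$. Therefore $\sup_I|F|\le2C_1^n+\frac12\sup_I|F|$, which gives $\sup_I|F|\le4C_1^n$.

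Now apply Markov's inequality to all derivatives of $F$, and sum the Taylor series at $0$. We find that $|h|\le8eC_1^n$ on the complex disc $|u|\le\rho_n:=1/(2C_\theta n^{12})$. So the Taylor coefficients $h^{(j)}_{\la\nu}$ of $h$ at $0$ are at most $8eC_1^n\rho_n^{-j}$ in absolute value.

For every $N\ge n$, the Taylor remainder of order $g$ at $u=1/N$ is $O_g\big(C_1^n(N\rho_n)^{-g}\big)$. For $u\le\rho_n/2$, this is Cauchy's estimate. For larger $u$, bound $h(1/N)$ and the first $g$ Taylor terms separately.

There are at most $4^n$ pairs $(\la,\nu)$ of size $n$, and $|X_\la M_\nu|\le c_1^n$. With $c_1=1/(8C_1)$, the remainders for $n\le N$ add up to $O(N^{-g})$. The terms with $n>N$ contribute an exponentially small amount on both sides, by \eqref{eq:fn} and the bound on $h^{(j)}_{\la\nu}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bar} A. Barvinok, Computing the permanent of (some) complex matrices, Found. Comput. Math. 16 (2016).
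\bibitem{BCG} F. Benaych-Georges, C. Cuenca, V. Gorin, Matrix addition and the Dunkl transform at high temperature, Comm. Math. Phys. 394 (2022).
\bibitem{BuG} A. Bufetov, V. Gorin, Representations of classical Lie groups and quantized free convolution, Geom. Funct. Anal. 25 (2015).
\bibitem{CD} G. Chapuy, M. Do\l\k{e}ga, Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions, Adv. Math. 409 (2022).
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. Tropp, R. van Handel, A new approach to strong convergence, arXiv:2405.16026.
\bibitem{CGM} B. Collins, A. Guionnet, E. Maurel-Segala, Asymptotics of unitary and orthogonal matrix integrals, Adv. Math. 222 (2009).
\bibitem{CMSS} B. Collins, J. Mingo, P. \'Sniady, R. Speicher, Second order freeness and fluctuations of random matrices III, Doc. Math. 12 (2007).
\bibitem{CX} C. Cuenca, J. Xu, Law of Large Numbers for continuous $N$-particle ensembles at fixed temperature, arXiv preprint, December 2025.
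\bibitem{D} C. Dunkl, Integral kernels with reflection group invariance, Canad. J. Math. 43 (1991).
\bibitem{El} R. Ellis, Large deviations for a general class of random vectors, Ann. Probab. 12 (1984).
\bibitem{GM} V. Gorin, A. Marcus, Crystallization of random matrix orbits, Int. Math. Res. Not. (2020).
\bibitem{GGN} I. Goulden, M. Guay-Paquet, J. Novak, Monotone Hurwitz numbers and the HCIZ integral, Ann. Math. Blaise Pascal 21 (2014).
\bibitem{Hua} J. Huang, Law of large numbers and central limit theorems by Jack generating functions, arXiv:1807.09928.
\bibitem{JJLW} Z. Jiang, N. Jing, N. Liu, X. Wang, Absolute continuity of Dunkl intertwining measures via reflection chains, arXiv:2611.38408.
\bibitem{LS} V. Leonov, A. Shiryaev, On a method of calculation of semi-invariants, Theory Probab. Appl. 4 (1959).
\bibitem{M} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford, 1995.
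\bibitem{N} J. Novak, On the complex asymptotics of the HCIZ and BGW integrals, arXiv:2006.04304; Topological expansion of oscillatory BGW and HCIZ integrals at strong coupling, arXiv:2203.10746.
\bibitem{OO} A. Okounkov, G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, Math. Res. Lett. 4 (1997).
\bibitem{O} E. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, Compositio Math. 85 (1993).
\bibitem{R} M. R\"osler, Positivity of Dunkl's intertwining operator, Duke Math. J. 98 (1999).
\bibitem{Voi} D. Voiculescu, Limit laws for random matrices and free products, Invent. Math. 104 (1991).
\bibitem{X} J. Xu, Central Limit Theorem for continuous $N$-particle systems in fixed- and high-temperature: single level, arXiv:2610.27166.
\bibitem{Y} A. Yao, Approximating the coefficients of the Bessel functions, arXiv:2510.10370.
\end{thebibliography}

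\end{document}
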